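\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerpro}{Proposition}
\newenvironment{custompro}[1]{\renewcommand\theinnerpro{#1}\innerpro}{\endinnerpro}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title{Clique-Free Graphs with Small Independence Ratio\\ from Random Covers}
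\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Shearer proved that an $n$-vertex triangle-free graph of average degree $d$ has an independent set of size $(1-o(1))\,n\ln d/d$. The same order of magnitude was recently established for $K_r$-free graphs, and Davies, Dhawan, Methuku, Nguyen, and Seo asked whether the leading constant remains $1$ for every fixed $r$. In this paper, we show that it does not. The optimal constant is less than $1$ for all $r\geq 40$, and it is at most $(2+o(1))/\ln r$ as $r\to\infty$. Consequently, the constant in the bound $O(\Delta/\ln\Delta)$ on the chromatic number of $F$-free graphs cannot be made independent of $F$, however large the maximum degree $\Delta$ is. Already for $r=4$, our graphs have asymptotically smaller independence ratio than random regular graphs. We also show that Alon's bound for graphs whose neighborhoods have bounded chromatic number is tight, up to an absolute constant, in the entire range of its parameters. The graphs are obtained by carrying a fixed graph along the matchings of a random cover, and they are analyzed with the First Moment Method.
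\end{abstract}

\section{Introduction}

\subsection{Basic terminology and notation}

\noindent Graphs are assumed to be finite and simple and to have at least one vertex. We write $[k]=\{1,\ldots,k\}$. The independence number, clique number, and chromatic number of a graph $G$ are $\alpha(G)$, $\omega(G)$, and $\chi(G)$, and its \emph{independence ratio} is $\alpha(G)/|V(G)|$. We call $G$ \emph{$F$-free} if no subgraph of $G$, induced or not, is isomorphic to $F$. We call $G$ \emph{locally $k$-colorable} if the neighborhood of each vertex induces a $k$-colorable graph.

Let $i_t(G)$ be the number of independent sets of size $t$ in $G$. The \emph{independence polynomial} of $G$ is $P_G(y)=\sum_{t\geq0} i_t(G)y^t$, and $i(G)=P_G(1)$ is the total number of independent sets. The \emph{blow-up} $G[b]$ is obtained by replacing each vertex of $G$ with an independent set of size $b$ and each edge with a complete bipartite graph. The graph $mG$ consists of $m$ disjoint copies of $G$.

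\subsection{Independent sets and colorings in $F$-free graphs}

\noindent A graph of maximum degree $\Delta$ has independence ratio at least $1/(\Delta+1)$. Ajtai, Koml\'os, and Szemer\'edi \cite{AKS80} discovered that forbidding triangles improves this by a factor of order $\ln\Delta$. Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi \cite{AEKS} conjectured that forbidding any fixed clique has the same effect, and Alon, Krivelevich, and Sudakov \cite{AKS99} made the corresponding conjecture for the chromatic number. We are interested in the leading constants in these statements. For a graph $F$ that contains a cycle, define
\[
 a(F)\,=\,\liminf_{\Delta\to\infty}\ \frac{\Delta}{\ln\Delta}\,\inf_G\frac{\alpha(G)}{|V(G)|}
 \qquad\text{and}\qquad
 c(F)\,=\,\limsup_{\Delta\to\infty}\ \frac{\ln\Delta}{\Delta}\,\max_G\chi(G),
\]
where $G$ ranges over the $F$-free graphs of maximum degree at most $\Delta$. Since $\chi(G)\geq|V(G)|/\alpha(G)$, we have $c(F)\geq 1/a(F)$. Using random regular graphs, Bollob\'as \cite{Bol} showed in 1981 that
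\begin{equation}\label{eq:bollobas}
 a(F)\,\leq\,2,\qquad\text{and hence}\qquad c(F)\,\geq\,1/2.
\end{equation}
To our knowledge, neither inequality has been improved for any $F$.

Much more is known in the other direction. Shearer \cite{She} proved that $a(K_3)\geq1$, even with the average degree in place of $\Delta$, and Molloy \cite{Mol} proved that $c(K_3)\leq 1$. Anderson, Bernshteyn, and Dhawan showed that $c(F)\leq1$ when $F$ is bipartite \cite{ABD1} and that $c(F)\leq4$ when $F$ is a subgraph of some $K_{1,t,t}$ \cite{ABD2}. Dhawan, Janzer, and Methuku \cite{DJM} obtained $a(F)\geq1$ for every $3$-colorable $F$. Both conjectures mentioned above were settled in 2026 in preprints of OpenAI \cite{OAI1,OAI2}, so $a(F)>0$ and $c(F)<\infty$ for all $F$. Davies, Dhawan, Methuku, Nguyen, and Seo \cite{DDMNS} then proved a local fractional strengthening of the independence bound. It gives $a(K_r)=\Omega(1/r)$, matching a bound that they attribute to Kang.

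The explicit constants in the previous paragraph do not depend on the size of $F$. This leads to the two questions that we answer here. The first is the first part of \cite[Question 11.1]{DDMNS}. The second, which asks for a uniform version of the Alon--Krivelevich--Sudakov conjecture, comes from the work of Anderson, Bernshteyn, and Dhawan \cite{ABD2}.

\begin{ques}\label{ques:shearer}
Is it true for each fixed $r$ that every $n$-vertex $K_r$-free graph $G$ of average degree $d$ satisfies $\alpha(G)\geq(1-o(1))\,n\ln d/d$ as $d\to\infty$?
\end{ques}

\begin{ques}\label{ques:uniform}
Is there an absolute constant $C$ such that $c(F)\leq C$ for all $F$?
\end{ques}

It is essential in both questions that the forbidden graph is fixed while the degree grows. If $r$ may grow with $\Delta$, say $\ln^2\Delta\leq r\leq\Delta$, then dense binomial random graphs give $K_r$-free examples with independence ratio $O(\ln\Delta/(\Delta\ln r))$; see Bansal, Gupta, and Guruganesh \cite{BGG} for this regime. Such graphs contain cliques of order at least logarithmic in $\Delta$, so they do not by themselves bound $a(K_r)$ for any $r$.

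\subsection{Random covers and random overlays}\label{subsec:model}

\noindent A \emph{random $n$-fold cover} of a graph assigns a list of $n$ elements to each vertex and, independently for each edge, joins the two lists by a uniformly random perfect matching. This is the random lift of Amit and Linial \cite{AL}. Bernshteyn, Dominik, Kaul, and Mudrock \cite{BDKM}, building on \cite{Ber}, studied when such a cover has an independent transversal. One of their arguments runs as follows. Because the matchings are independent, the probability that a given set is independent is a product with one factor for each matching. The First Moment Method then rules out all such sets as soon as there are enough matchings to outweigh the number of candidates.

We apply a similar argument to a cover of a star, and we make each matching more restrictive by placing a graph on the list at its far end. Fix a graph $\Gamma$ with $q$ vertices, called the \emph{seed}, and positive integers $b$, $s$, and $m$. Throughout the paper, we write
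\[
 H\,=\,m\,\Gamma[b],\qquad N\,=\,qb,\qquad n\,=\,Nm\,=\,|V(H)|.
\]
Take a random $n$-fold cover of $K_{1,s}$. Identify the list of the center with $[n]$ and the list of each leaf with $V(H)$, so that the matchings become independent uniformly random bijections $\sigma_1,\ldots,\sigma_s\colon[n]\to V(H)$. The \emph{random overlay} $\mathcal{G}(\Gamma,b,s,m)$ is the graph on $[n]$ in which
\[
 uv\text{ is an edge}\quad\Longleftrightarrow\quad\sigma_j(u)\sigma_j(v)\in E(H)\text{ for some }j\in[s].
\]
If $\Gamma$ has maximum degree at most $D$, then the overlay has maximum degree at most $sDb$. An event holds \emph{with high probability}, or \emph{w.h.p.}, if its probability tends to $1$ as $m\to\infty$ with all other parameters fixed.

Related constructions have been used for other purposes. Dudek and R\"odl \cite{DR} placed random complete multipartite graphs on the lines of an incidence structure to obtain clique-free graphs. Hefty, Horn, King, and Pfender \cite{HHKP} superimposed two blow-ups at random in their lower bound on $R(3,k)$. When $\Gamma=K_q$, the overlay is the conflict graph, in the sense of Feige, Goldwasser, Lov\'asz, Safra, and Szegedy \cite{FGLSS}, of a random system of conjunctions over an alphabet of size $q$. What matters for us is the choice of parameters: $s$ is of order $\ln\Delta$, and the blow-ups have order $\Delta/\ln\Delta$.

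\subsection{Outline of the main results}

\subsubsection{The leading constant}

\noindent Table~\ref{tab:results} compares our bounds with \eqref{eq:bollobas}. The bounds on $c(F)$ come from the independence ratio, so they apply to fractional, list, and DP-coloring as well.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Forbidden graph & $a(F)$ & $c(F)$ & Reference\\
\hline
$F$ contains a cycle & $\leq2$ & $\geq 1/2$ & \cite{Bol}\\
$\chi(F)\geq4$ & $<1.91$ & $>0.523$ & Thm.~\ref{thm:main}\ref{item:four}\\
$\chi(F)\geq40$ & $<0.999$ & $>1.001$ & Thm.~\ref{thm:main}\ref{item:forty}\\
$\chi(F)>q\geq2$ & $<4/\ln q$ & $>(\ln q)/4$ & Thm.~\ref{thm:main}\ref{item:general}\\
$F=K_r$, $r\to\infty$ & $\leq(2+o(1))/\ln r$ & $\geq(1/2-o(1))\ln r$ & Thm.~\ref{thm:cliques}\\
\hline
\end{tabular}
\caption{Leading constants for $F$-free graphs of large maximum degree.}
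\label{tab:results}
\end{table}

Our first theorem is obtained from complete seeds and is proved in \S\ref{subsec:complete}.

\begin{thm}\label{thm:main}
Let $F$ be a graph.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{item:general} If $\chi(F)>q$ for an integer $q\geq2$, then $a(F)\leq 4(q-1)/(q\ln q)$.
\item\label{item:forty} If $\chi(F)\geq40$, then $a(F)<0.999$.
\item\label{item:four} If $\chi(F)\geq4$, then $a(F)<1.91$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:answers}
The bound in Question~\ref{ques:shearer} fails for every $r\geq40$, and the answer to Question~\ref{ques:uniform} is negative.
\end{cor}

For large cliques, a random seed gains another factor of $2$. The following result is proved in \S\ref{subsec:random}.

\begin{thm}\label{thm:cliques}
As $r\to\infty$, we have $a(K_r)\leq(2+o(1))/\ln r$.
\end{thm}

\subsubsection{Bounds that are uniform in the degree}

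\noindent Alon \cite{Alo} proved that locally $(q-1)$-colorable graphs of maximum degree at most $\Delta$ have independence ratio $\Omega(\ln\Delta/(\Delta\ln q))$, with an absolute implied constant. The same loss of $\ln q$ appears in the corresponding bounds for the chromatic number \cite{BKNP} and for the fractional chromatic number of degenerate graphs \cite{Dha}. We show that this loss is unavoidable.

\begin{thm}\label{thm:local}
There is an absolute constant $C$ such that the following holds. For all integers $2\leq q\leq\Delta$, there is a locally $(q-1)$-colorable graph of maximum degree at most $\Delta$ whose independence ratio is at most $C\ln\Delta/(\Delta\ln q)$.
\end{thm}

Thus the infimum of the independence ratios of these graphs is $\Theta(\ln\Delta/(\Delta\ln q))$ for all $2\leq q\leq\Delta$.

Davies et al.~\cite{DDMNS} also ask for the optimal dependence on $r$ in the bound for $K_r$-free graphs when $r$ may grow with the degree. Let $a^*(K_r)$ be the largest number such that, for \emph{every} $\Delta\geq2$, all $K_r$-free graphs of maximum degree at most $\Delta$ have independence ratio at least $a^*(K_r)\ln\Delta/\Delta$. Since any graph can serve as a seed, taking $\Delta$ large in terms of $r$ helps by at most a constant factor:

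\begin{pro}\label{pro:transfer}
For all $r\geq3$, we have $a^*(K_r)\leq a(K_r)\leq 8\,a^*(K_r)$.
\end{pro}

Theorem~\ref{thm:local} and Proposition~\ref{pro:transfer} are proved in \S\ref{sec:uniform}. We do not determine the order of $a(K_r)$, which now lies between $1/r$ and $1/\ln r$. We expect the upper bound to be the truth.

\begin{conj}
As $r\to\infty$, we have $a(K_r)=\Theta(1/\ln r)$.
\end{conj}

\subsubsection{Counting independent sets}

\noindent We do not know whether the bound in Question~\ref{ques:shearer} holds for the individual values $4\leq r\leq39$. Its counting version, however, fails for every $r\geq4$. Davies, Jenssen, Perkins, and Roberts \cite{DJPR} proved that every triangle-free graph $G$ of maximum degree at most $\Delta$ satisfies
\begin{equation}\label{eq:DJPR}
 \frac{\ln i(G)}{|V(G)|}\,\geq\,\left(\frac12-o(1)\right)\frac{\ln^2\Delta}{\Delta}.
\end{equation}

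\begin{thm}\label{thm:count}
For all sufficiently large $\Delta$, there is a $K_4$-free graph $G$ of maximum degree at most $\Delta$ such that $\ln i(G)\leq0.48\,|V(G)|\ln^2\Delta/\Delta$.
\end{thm}

In \cite{DJPR}, both \eqref{eq:DJPR} and the inequality $a(K_3)\geq1$ are deduced from a single lower bound on the occupancy fraction of the hard-core model. Theorem~\ref{thm:count}, proved in \S\ref{sec:count}, shows that this lower bound does not extend to $K_4$-free graphs, even asymptotically.

\section{Properties of random overlays}\label{sec:overlay}

\subsection{A First Moment argument}

\noindent For a seed $\Gamma$ with $q$ vertices and real numbers $\tau$, $x>0$, define
\begin{equation}\label{eq:Phi}
 \Phi_\Gamma(\tau,x)\,=\,\tau\ln\left(\frac{eqx}{\tau}\right)-\ln P_\Gamma(e^x-1).
\end{equation}
Roughly speaking, a random set of $\tau m$ vertices is independent in $H$ with probability at most $\exp(-m\Phi_\Gamma(\tau,x))$, whatever the value of $x$. The next two statements make this precise.

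\begin{obs}\label{obs:count}
For all $t\geq0$ and $x>0$, we have $i_t(H)\leq(b/x)^t\,P_\Gamma(e^x-1)^m$.
\end{obs}
\begin{proof}
An independent set in $\Gamma[b]$ is specified by an independent set $I$ in $\Gamma$ and, for each vertex of $I$, a nonempty subset of its $b$ copies. Hence $P_H(y)=P_\Gamma((1+y)^b-1)^m$. Now use $i_t(H)y^t\leq P_H(y)$ with $y=x/b$, together with $(1+x/b)^b\leq e^x$.
\end{proof}

\begin{lem}\label{lem:first}
Let $G=\mathcal{G}(\Gamma,b,s,m)$ and let $x>0$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{item:expect} If $t\in[n]$ and $\tau=t/m$, then
\[
 \E(i_t(G))\,\leq\,(n+1)^s\exp\left(m\left[\tau\ln\left(\frac{eN}{\tau}\right)-s\left(\Phi_\Gamma(\tau,x)-\frac{\tau^2}{N}\right)\right]\right).
\]
\item\label{item:alpha} If $\tau\in(0,N)$ is fixed and
\begin{equation}\label{eq:condition}
 s\left(\Phi_\Gamma(\tau,x)-\frac{\tau^2}{N}\right)\,>\,\tau\ln\left(\frac{eN}{\tau}\right),
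\end{equation}
then $\alpha(G)<\tau m=\tau n/N$ w.h.p.
\end{enumerate}
\end{lem}
\begin{proof}
A $t$-element set $I\subseteq[n]$ is independent in $G$ exactly when all the sets $\sigma_j(I)$ are independent in $H$. These are $s$ uniformly random $t$-element subsets of $V(H)$, chosen independently. Therefore,
\begin{equation}\label{eq:product}
 \E(i_t(G))\,=\,\binom nt\left(\frac{i_t(H)}{\binom nt}\right)^s.
\end{equation}
Put $p=t/n=\tau/N$. The standard entropy estimate for binomial coefficients (with $0\ln0=0$) and the inequality $-(1-p)\ln(1-p)\geq p-p^2$ give
\[
 (n+1)\binom nt\,\geq\,\exp\big(-np\ln p-n(1-p)\ln(1-p)\big)\,\geq\,\left(\frac{eN}{\tau}\right)^te^{-m\tau^2/N}.
\]
By Observation~\ref{obs:count} and since $N=qb$, it follows that
\begin{align*}
 \frac{i_t(H)}{\binom nt}\,&\leq\,(n+1)\left(\frac{\tau}{eqx}\right)^tP_\Gamma(e^x-1)^m\,e^{m\tau^2/N}\\
 &=\,(n+1)\exp\left(-m\left(\Phi_\Gamma(\tau,x)-\frac{\tau^2}{N}\right)\right).
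\end{align*}
Substituting this and $\binom nt\leq(eN/\tau)^t$ into \eqref{eq:product} proves \ref{item:expect}.

For \ref{item:alpha}, take $t=\lceil\tau m\rceil$. The expression in square brackets in \ref{item:expect} is continuous in $t/m$, so by \eqref{eq:condition} it converges to a negative number as $m\to\infty$. The factor $(n+1)^s$ is polynomial in $m$. Thus $\E(i_t(G))\to0$, and Markov's Inequality shows that $\alpha(G)\leq t-1<\tau m$ w.h.p.
\end{proof}

\subsection{The local structure of an overlay}

\noindent Let $g\geq3$ be an integer. We say that a graph $G$ is \emph{$(\Gamma,g)$-tame} if
\begin{enumerate}[label=(\alph*)]
\item\label{tame:clique} $\omega(G)\leq\omega(\Gamma)$,
\item\label{tame:local} $G$ is locally $(\chi(\Gamma)-1)$-colorable, and
\item\label{tame:small} every subgraph of $G$ with at most $g$ vertices is $\chi(\Gamma)$-colorable.
\end{enumerate}

\begin{lem}\label{lem:tame}
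For each fixed $g\geq3$, w.h.p.\ the graph $\mathcal{G}(\Gamma,b,s,m)$ can be made $(\Gamma,g)$-tame by deleting at most $\sqrt n$ vertices.
\end{lem}
\begin{proof}
For $j\in[s]$, the preimages under $\sigma_j$ of the $m$ copies of $\Gamma[b]$ partition $[n]$ into sets of size $N$. We call them the \emph{cells of layer $j$}, and we regard cells of different layers as distinct. Every edge of the overlay lies in a cell. Let $B$ be the bipartite incidence graph between $[n]$ and the $sm$ cells.

Fix $2\leq\ell\leq g$. A cycle of length $2\ell$ in $B$ is determined by distinct vertices $v_1,\ldots,v_\ell\in[n]$ and layers $j_1,\ldots,j_\ell$ such that $v_i$ and $v_{i+1}$ share a cell of layer $j_i$, with indices modulo $\ell$. Cells of one layer are disjoint, so $j_i\neq j_{i+1}$. Hence the pairs $\{v_i,v_{i+1}\}$ assigned to any one layer $j$ are disjoint. If we reveal $\sigma_j$ on these pairs one vertex at a time, then the second vertex of each pair falls in the cell of the first with conditional probability at most $N/(n-\ell)$. As the layers are independent, the expected number of cycles of length $2\ell$ in $B$ is at most
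\[
 n^\ell s^\ell\left(\frac{N}{n-\ell}\right)^\ell\,\leq\,(2sN)^\ell
\]
when $n\geq2g$. This bound does not depend on $m$, so w.h.p.\ $B$ has at most $\sqrt n$ cycles of length at most $2g$. Delete one element of $[n]$ from each of them, and let $G'$ and $B'$ be what remains of the overlay and of $B$. We claim that $G'$ is $(\Gamma,g)$-tame.

Since $B'$ has no $4$-cycle, two vertices of $G'$ share at most one cell. In particular, all edges of $G'$ inside a cell come from the layer of that cell, so each cell induces a subgraph of $\Gamma[b]$. Since $B'$ has no $6$-cycle, the three edges of a triangle of $G'$ cannot lie in three distinct cells, and so the triangle lies in a single cell. Consequently, the unique cell containing an edge $uv$ contains all common neighbors of $u$ and $v$.

It follows that every clique lies in a cell, which gives \ref{tame:clique}. It also follows that the cells containing a vertex $v$ split the neighborhood of $v$ into parts with no edges between them. Each part embeds in the neighborhood of a vertex of $\Gamma[b]$ and is therefore $(\chi(\Gamma)-1)$-colorable. This gives \ref{tame:local}.

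For \ref{tame:small}, let $U$ be a set of at most $g$ vertices of $G'$. The subgraph of $B'$ induced by $U$ and the cells that meet $U$ is a forest. Root each of its components at an element of $U$, and process the cells in order of their distance from the root. When we reach a cell $Q$, the only element of $Q\cap U$ that may already have a color is the parent of $Q$. Color $Q\cap U$ properly with $\chi(\Gamma)$ colors, permuting them if needed so that the parent keeps its color. Every edge lies in a cell, so the result is a proper coloring of $G'[U]$.
\end{proof}

\subsection{From a fixed seed to graphs of large degree}

\noindent The two lemmas combine into the following statement, which reduces our task to choosing a good seed.

\begin{thm}\label{thm:seed}
Let $\Gamma$ be a graph with $q$ vertices and maximum degree at most $D$, where $D\geq1$. Let $g\geq3$, and suppose $\tau$, $x>0$ satisfy $\Phi_\Gamma(\tau,x)>0$. Then, as $\Delta\to\infty$, there are $(\Gamma,g)$-tame graphs of maximum degree at most $\Delta$ and independence ratio at most
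\[
 \left(\frac{D\tau^2}{q\,\Phi_\Gamma(\tau,x)}+o(1)\right)\frac{\ln\Delta}{\Delta}.
\]
\end{thm}
\begin{proof}
In this proof, asymptotic notation refers to $\Delta\to\infty$. Write $\Phi=\Phi_\Gamma(\tau,x)$ and set
\[
 s\,=\,\left\lceil\frac{\tau\ln\Delta}{\Phi}\right\rceil\qquad\text{and}\qquad b\,=\,\left\lfloor\frac{\Delta}{sD}\right\rfloor.
\]
Then $sDb\leq\Delta$ and $N=(1+o(1))\,q\Delta/(sD)=\Theta(\Delta/\ln\Delta)$. For large $\Delta$, we have $\tau<N$ and
\[
 s\left(\Phi-\frac{\tau^2}{N}\right)\,\geq\,\tau\ln\Delta-o(1)\,>\,\tau\ln\left(\frac{eN}{\tau}\right),
\]
where the last step uses $N=o(\Delta)$. Thus \eqref{eq:condition} holds. Choose $m$ so large that $n\geq\Delta^2$ and that the conclusions of Lemmas~\ref{lem:first}\ref{item:alpha} and~\ref{lem:tame} hold together with positive probability. Deleting vertices increases neither the maximum degree nor the independence number. We therefore obtain a $(\Gamma,g)$-tame graph of maximum degree at most $\Delta$ whose independence ratio is at most
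\[
 \frac{\tau n/N}{n-\sqrt n}\,=\,(1+o(1))\,\frac{\tau sD}{q\Delta}\,=\,(1+o(1))\,\frac{D\tau^2}{q\Phi}\cdot\frac{\ln\Delta}{\Delta}.\qedhere
\]
\end{proof}

\section{Upper bounds on the leading constant}

\subsection{Complete seeds}\label{subsec:complete}

\noindent We have $P_{K_q}(y)=1+qy$. In particular, $P_{K_q}(e^2-1)\leq qe^2$, and so
\begin{equation}\label{eq:PhiKq}
 \Phi_{K_q}(2,2)\,\geq\,2\ln(eq)-\ln(qe^2)\,=\,\ln q.
\end{equation}
We can now prove our first theorem, which we recall.

\begin{customthm}{\ref{thm:main}}
Let $F$ be a graph.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\chi(F)>q$ for an integer $q\geq2$, then $a(F)\leq 4(q-1)/(q\ln q)$.
\item If $\chi(F)\geq40$, then $a(F)<0.999$.
\item If $\chi(F)\geq4$, then $a(F)<1.91$.
\end{enumerate}
\end{customthm}
\begin{proof}
Suppose $\chi(F)>q\geq2$ and let $g=|V(F)|$. By property \ref{tame:small}, every $(K_q,g)$-tame graph is $F$-free. Theorem~\ref{thm:seed} with $D=q-1$ yields
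\begin{equation}\label{eq:complete}
 a(F)\,\leq\,\frac{(1-1/q)\,\tau^2}{\Phi_{K_q}(\tau,x)}\qquad\text{whenever }\Phi_{K_q}(\tau,x)>0.
\end{equation}
Part \ref{item:general} follows from \eqref{eq:PhiKq} by taking $\tau=x=2$.

For \ref{item:forty}, take $q=39$, $\tau=1.7$, and $x=1.2$. Then $qx/\tau=27.529\ldots$ and $P_{K_q}(e^x-1)=91.484\ldots$, with logarithms $3.31525\ldots$ and $4.51617\ldots$, respectively. Hence
\[
 \Phi_{K_q}(\tau,x)\,>\,1.7\cdot4.3152-4.5162\,>\,2.819,\qquad\text{while}\qquad\frac{38}{39}\,\tau^2\,<\,2.816.
\]
By \eqref{eq:complete}, $a(F)<2.816/2.819<0.999$.

For \ref{item:four}, take $q=3$, $x=\ln(3/2)$, and $\tau=9x/5=0.72983\ldots$. Then $qx/\tau=5/3$ and $P_{K_q}(e^x-1)=5/2$. Hence
\[
 \Phi_{K_q}(\tau,x)\,=\,\tau\left(1+\ln\frac53\right)-\ln\frac52\,>\,0.7298\cdot1.5108-0.9163\,>\,0.1862,
\]
while $2\tau^2/3<0.3552$. By \eqref{eq:complete}, $a(F)<0.3552/0.1862<1.91$.
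\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answers}]
Let $r\geq40$. By Theorem~\ref{thm:main}\ref{item:forty}, for arbitrarily large $\Delta$ there is a $K_r$-free graph $G$ of maximum degree at most $\Delta$ and independence ratio at most $0.999\ln\Delta/\Delta$. Let $d$ be its average degree. Tur\'an's theorem bounds the independence ratio below by $1/(d+1)$, so $d\to\infty$ with $\Delta$. Since $d\leq\Delta$ and the function $\ln z/z$ decreases for $z\geq e$, we get $\alpha(G)\leq0.999\,|V(G)|\ln d/d$. This settles Question~\ref{ques:shearer}. For Question~\ref{ques:uniform}, Theorem~\ref{thm:main}\ref{item:general} gives $c(K_{q+1})\geq1/a(K_{q+1})>(\ln q)/4$, which is unbounded.
\end{proof}

\subsection{Random seeds}\label{subsec:random}

\noindent When only a clique is forbidden, the seed may have large chromatic number, and a dense random graph is a better choice than a complete one.

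\begin{customthm}{\ref{thm:cliques}}
As $r\to\infty$, we have $a(K_r)\leq(2+o(1))/\ln r$.
\end{customthm}
\begin{proof}
Here asymptotic notation refers to $r\to\infty$, and we assume that $r$ is large. Set
\[
 \tau\,=\,\ln r,\qquad q\,=\,\big\lceil e^{\tau^2}\big\rceil,\qquad p\,=\,\frac{4\tau^2}{r-1},\qquad\eta\,=\,\ln\frac1p,\qquad x\,=\,\frac{e^{\eta(\tau-1/2)}}{q}.
\]
Note that $\eta=(1-o(1))\ln r$ and $0<\eta\leq\tau$. Thus $x\leq1$, and so $e^x-1\leq2x$.

Let $\Gamma$ be a random graph on $[q]$ in which each pair is a non-edge with probability $p$, independently. The expected number of copies of $K_r$ in $\Gamma$ is at most
\[
 q^r(1-p)^{\binom r2}\,\leq\,\left(qe^{-p(r-1)/2}\right)^r\,=\,\left(qe^{-2\tau^2}\right)^r\,=\,o(1).
\]
Moreover, since $t\tau-t^2/2\leq\tau^2/2$ for all $t$,
\[
 \E\big(P_\Gamma(e^x-1)\big)\,\leq\,\sum_{t\geq0}\frac{(2qx)^t}{t!}\,p^{\binom t2}\,=\,\sum_{t\geq0}\frac{2^t}{t!}\,e^{\eta(t\tau-t^2/2)}\,\leq\,e^{2+\eta\tau^2/2}.
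\]
By Markov's Inequality, $\ln P_\Gamma(e^x-1)\leq3+\eta\tau^2/2$ with probability at least $1-1/e$. We may therefore fix a $K_r$-free graph $\Gamma$ that satisfies this bound. For this seed,
\[
 \Phi_\Gamma(\tau,x)\,\geq\,\tau\left(1+\eta\left(\tau-\frac12\right)-\ln\tau\right)-3-\frac{\eta\tau^2}{2}\,=\,\left(\frac12-o(1)\right)\eta\tau^2.
\]
By property \ref{tame:clique}, every $(\Gamma,3)$-tame graph is $K_r$-free. For each fixed large $r$, we apply Theorem~\ref{thm:seed} with $D=q$ and conclude that
\[
 a(K_r)\,\leq\,\frac{\tau^2}{\Phi_\Gamma(\tau,x)}\,\leq\,\frac{2+o(1)}{\eta}\,=\,\frac{2+o(1)}{\ln r}.\qedhere
\]
\end{proof}

\section{Bounds that are uniform in the degree}\label{sec:uniform}

\subsection{Locally colorable graphs}

\noindent In Theorem~\ref{thm:local} the seed may grow with $\Delta$, so we use the lemmas of \S\ref{sec:overlay} directly.

\begin{customthm}{\ref{thm:local}}
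There is an absolute constant $C$ such that the following holds. For all integers $2\leq q\leq\Delta$, there is a locally $(q-1)$-colorable graph of maximum degree at most $\Delta$ whose independence ratio is at most $C\ln\Delta/(\Delta\ln q)$.
\end{customthm}
\begin{proof}
If $\Delta\leq C$, then an edgeless graph works, so we may assume that $\Delta$ exceeds a large absolute constant. We may also assume that $q\leq\lceil\sqrt\Delta\rceil$, since lowering $q$ to this value changes $\ln q$ by a factor of at most $2$. Let $\Gamma=K_q$ and
\[
 s\,=\,\left\lceil\frac{4\ln\Delta}{\ln q}\right\rceil,\qquad b\,=\,\left\lfloor\frac{\Delta}{sq}\right\rfloor.
\]
Then $4\leq s\leq5\ln\Delta/\ln q$. As $\Delta$ is large, we have $b\geq1$, $\Delta/(2s)\leq N\leq\Delta/4$, and $4/N\leq(\ln2)/2$. By \eqref{eq:PhiKq},
\[
 s\left(\Phi_{K_q}(2,2)-\frac4N\right)\,\geq\,\frac{s\ln q}{2}\,\geq\,2\ln\Delta\,>\,2\ln\left(\frac{eN}{2}\right),
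\]
so \eqref{eq:condition} holds with $\tau=x=2$. For large $m$, Lemmas~\ref{lem:first}\ref{item:alpha} and~\ref{lem:tame} give a $(K_q,3)$-tame graph of maximum degree at most $s(q-1)b\leq\Delta$ and independence ratio at most
\[
 \frac{2n/N}{n-\sqrt n}\,\leq\,\frac3N\,\leq\,\frac{6s}{\Delta}\,\leq\,\frac{30\ln\Delta}{\Delta\ln q}.
\]
By property \ref{tame:local}, this graph is locally $(q-1)$-colorable.
\end{proof}

\subsection{Arbitrary clique-free seeds}

\noindent Next we turn an example of any degree into examples of all large degrees.

\begin{custompro}{\ref{pro:transfer}}
For all $r\geq3$, we have $a^*(K_r)\leq a(K_r)\leq 8\,a^*(K_r)$.
\end{custompro}
\begin{proof}
The first inequality follows from the definitions. For the second, let $\Gamma$ be a $K_r$-free graph with $q$ vertices and maximum degree at most $D$, where $D\geq2$. Write $\alpha=\alpha(\Gamma)$ and $z=\alpha D/(q\ln D)$. Since $a^*(K_r)$ is the infimum of all such $z$, it suffices to show that $a(K_r)\leq8z$. If $z\geq1/4$, this follows from \eqref{eq:bollobas}, so assume that $z<1/4$. Then
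\[
 \ln\frac q\alpha\,=\,\ln D-\ln\ln D+\ln\frac1z\,\geq\,\frac{\ln D}{2}+\ln4.
\]
Take $\tau=2\alpha$ and $x=\ln2$. We have $P_\Gamma(1)\leq\sum_{t\leq\alpha}\binom qt\leq(eq/\alpha)^\alpha$, and hence
\[
 \Phi_\Gamma(\tau,x)\,\geq\,\alpha\left(\ln\frac q\alpha+1+2\ln\frac{\ln2}{2}\right)\,\geq\,\alpha\left(\ln\frac q\alpha-1.12\right)\,\geq\,\frac{\alpha\ln D}{2}.
\]
Theorem~\ref{thm:seed} and property \ref{tame:clique} now give $a(K_r)\leq 4\alpha^2D/(q\,\Phi_\Gamma(\tau,x))\leq8z$.
\end{proof}

\section{$K_4$-free graphs with few independent sets}\label{sec:count}

\noindent To bound the number of independent sets, we need to control $\Phi_{K_3}$ for all values of $\tau$ at once. Set
\[
 \theta\,=\,\ln\frac53\,=\,0.51082\ldots\qquad\text{and}\qquad\psi\,=\,\ln\frac52-\frac95\ln\frac32\,=\,0.18645\ldots.
\]

\begin{cl}\label{cl:tangent}
For every $\tau>0$, there is $x>0$ such that $\Phi_{K_3}(\tau,x)\geq\theta\tau-\psi$.
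\end{cl}
\begin{proof}
For $x>0$, let $u(x)=\ln(3-2e^{-x})$ and $T(x)=3xe^{-u(x)}$. Then
\[
 T'(x)\,=\,3e^{-2u(x)}\big(3-2(1+x)e^{-x}\big)\,>\,0,
\]
and $T$ maps $(0,\infty)$ onto $(0,\infty)$. Since $\ln P_{K_3}(e^x-1)=x+u(x)$, it is enough to show that
\[
 h(x)\,=\,\Phi_{K_3}(T(x),x)-\theta\,T(x)\,=\,T(x)\big(1+u(x)-\theta\big)-x-u(x)
\]
is at least $-\psi$ for all $x>0$. Both $T'+Tu'$ and $1+u'$ are equal to $3e^{-u}$, so $h'=T'\cdot(u-\theta)$. As $u$ is increasing, $h$ attains its minimum where $u(x)=\theta$, that is, at $x=\ln(3/2)$. At this point, $h(x)=\frac95\ln\frac32-\ln\frac52=-\psi$.
\end{proof}

\begin{customthm}{\ref{thm:count}}
For all sufficiently large $\Delta$, there is a $K_4$-free graph $G$ of maximum degree at most $\Delta$ such that $\ln i(G)\leq0.48\,|V(G)|\ln^2\Delta/\Delta$.
\end{customthm}
\begin{proof}
Let $s=\lceil\ln\Delta/\theta\rceil$ and $b=\lfloor\Delta/(2s)\rfloor$, so that $N=(3/2+o(1))\Delta/s$ as $\Delta\to\infty$. The overlay $G_0=\mathcal{G}(K_3,b,s,m)$ has maximum degree at most $2sb\leq\Delta$. Since $\ln3>2\theta$, for large $\Delta$ we have
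\[
 s\left(\ln3-\frac4N\right)\,>\,2s\theta\,\geq\,2\ln\Delta\,>\,2\ln\left(\frac{eN}{2}\right).
\]
By \eqref{eq:PhiKq} and Lemma~\ref{lem:first}\ref{item:alpha}, $\alpha(G_0)<2m$ w.h.p.

Now let $t\in[2m]$ and $\tau=t/m$, and apply Lemma~\ref{lem:first}\ref{item:expect} with the value of $x$ given by Claim~\ref{cl:tangent}. The expression in square brackets there is at most
\[
 \tau\ln\frac e\tau+\tau(\ln N-s\theta)+s\psi+\frac{4s}{N}\,\leq\,s\psi+2,
\]
because $\tau\ln(e/\tau)\leq1$, $\ln N\leq\ln\Delta\leq s\theta$, and $4s\leq N$. Summing over $t$ and including the empty set, we obtain
\[
 \E\left(\sum_{t=0}^{2m}i_t(G_0)\right)\,\leq\,(2m+1)(n+1)^se^{m(s\psi+2)}.
\]
Together with the bound on $\alpha(G_0)$, Markov's Inequality shows that $\ln i(G_0)\leq m(s\psi+3)$ w.h.p.

Choose $m$ so large that $n\geq\Delta^2$ and that this event and the conclusion of Lemma~\ref{lem:tame} with $g=3$ hold together with positive probability. We obtain a $K_4$-free induced subgraph $G$ of $G_0$ with at least $n-\sqrt n$ vertices. As $i(G)\leq i(G_0)$,
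\[
 \frac{\ln i(G)}{|V(G)|}\,\leq\,(1+o(1))\,\frac{s\psi+3}{N}\,=\,\left(\frac{2\psi}{3\theta^2}+o(1)\right)\frac{\ln^2\Delta}{\Delta}.
\]
The theorem follows, since $2\psi/(3\theta^2)<0.477$.
\end{proof}

\end{document}
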